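\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dvg}{div}
\DeclareMathOperator{\Ric}{Ric}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Stable CMC hypersurfaces in non-fibred homology classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
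We prove that in a closed oriented Riemannian manifold of dimension $3\le n\le 7$, every non-zero codimension one homology class that is not the class of a fibre is represented by disjoint, embedded, strongly stable hypersurfaces of constant mean curvature $H$. This holds for all $H>0$ below a threshold that does not depend on the class. As a consequence, on any closed oriented three-manifold with non-zero cup product, other than the torus, \emph{every} metric admits embedded CMC surfaces of index zero and arbitrarily large area, for each small $H$. We also show that the Morse index bounds the area of CMC surfaces for all metrics on a closed oriented three-manifold if and only if its first Betti number is zero.

\vspace{.1cm}\noindent{\it Mathematics Subject Classification:} Primary 53A10, Secondary 49Q05, 53C42, 57K31.

\vspace{.1cm}\noindent{\it Key words and phrases:} Constant mean curvature, stability, area estimates, fibred class, Peierls barrier.
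\end{abstract}

\section{Introduction}

In what follows $N$ is a closed, connected, oriented Riemannian manifold of dimension $3\le n\le 7$. By an \emph{$H$-hypersurface} we mean a closed, connected, embedded hypersurface $M\subset N$ whose mean curvature, the sum of the principal curvatures, is a constant $H>0$. The mean curvature vector co-orients $M$. Thus $M$ defines a class $[M]\in H^1(N;\Z)\cong H_{n-1}(N;\Z)$, which vanishes exactly when $M$ separates $N$. We call $M$ \emph{strongly stable} if its Morse index, computed without a volume constraint, is zero.

When $n=3$, Bourni, Sharp and Tinaglia \cite{BST} and Saturnino \cite{Sa} bounded the area and genus of an $H$-surface in terms of its index, $H$ and $N$, provided that the surface separates $N$. This gives compactness of separating $H$-surfaces of bounded index \cite{BST}. Here we study the non-separating case. Our main result is an existence theorem, and it shows that for many manifolds such a bound fails in every metric.

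An \emph{$H$-cycle} is a finite sum $\sum m_iM_i$ of pairwise disjoint $H$-hypersurfaces with positive integer multiplicities. It is strongly stable if each $M_i$ is. A class $a\in H^1(N;\Z)$ is \emph{fibred} if it is induced by a fibration $N\to S^1$.

\begin{theorem}\label{thm:main}
Suppose that the sectional curvature of $N$ is bounded in absolute value by $\kappa$ and that its injectivity radius is at least $1/\kappa$. There is $\ve=\ve(n,\kappa)>0$ such that, for every
\[
0<H\le \frac{\ve}{\vol(N)},
\]
\textbf{every} non-zero, non-fibred class in $H^1(N;\Z)$ is represented by a strongly stable $H$-cycle.

Conversely, given a fibred class, there is a metric on $N$ for which this class contains no $H$-cycle, for any $H>0$.
\end{theorem}

For $H=0$ one obtains a representative of each class by minimizing area. For $H>0$ the functional ``area minus $H$ times volume'' is unbounded below on a non-zero class, and the min-max theory of Zhou and Zhu \cite{ZZ} produces only boundaries. The closest earlier work is that of Coskunuzer \cite{Co}. He constructed CMC surfaces in a fixed homology class of a three-manifold, for $H$ in an interval that depends on the class and may be trivial. The content of Theorem \ref{thm:main} is that a single interval serves all non-fibred classes, although their area tends to infinity.

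We say that a metric has \emph{property} (U) if there is $H_0>0$ such that, for each $0<H\le H_0$, there are strongly stable $H$-hypersurfaces of arbitrarily large area. Let $c(N)\le b_1(N)$ be the largest rank of a free quotient of $\pi_1(N)$. By the cup product we always mean the map $H^1(N;\Q)\times H^1(N;\Q)\to H^2(N;\Q)$.

\begin{theorem}\label{thm:every}
Assume that \textbf{either}
\begin{enumerate}
\item $n=3$, the cup product is non-zero and $N$ is not diffeomorphic to the torus, \textbf{or}
\item $N$ does not fibre over $S^1$ and $c(N)<b_1(N)$.
\end{enumerate}
Then \textbf{every} Riemannian metric on $N$ has property {\rm (U)}. In fact, for each $H$ as in Theorem \ref{thm:main}, strongly stable $H$-hypersurfaces occur in infinitely many homology classes.
\end{theorem}

The first case includes $\Sigma\times S^1$, for $\Sigma$ a surface of genus at least two. The inequality in the second case holds whenever the cup product is non-zero, so that case includes the product of two such surfaces. By a theorem of Sun \cite{Sun}, a closed oriented hyperbolic three-manifold has a finite cover that maps to the torus with non-zero degree, and which therefore has non-zero cup product. The Thurston norm of this cover is non-degenerate \cite{Th}, so surfaces in infinitely many classes have unbounded genus. This gives the following.

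\begin{corollary}
Every closed hyperbolic three-manifold has a finite cover on which, for every Riemannian metric and every sufficiently small $H>0$, there are strongly stable $H$-surfaces of arbitrarily large area and genus.
\end{corollary}

The torus is a true exception to Theorem \ref{thm:every}, because $H$-surfaces in a flat torus separate; see Meeks and Tinaglia \cite{MT}. The next result shows that it is an exception only for special metrics.

\begin{theorem}\label{thm:generic}
\begin{enumerate}
\item If the cup product is non-zero, for instance if $N$ is a torus, then property {\rm (U)} holds on an open and dense set of smooth metrics.
\item If $b_1(N)\ge1$, then property {\rm (U)} holds on a non-empty open set of smooth metrics.
\end{enumerate}
\end{theorem}

The second statement is a CMC counterpart of the minimal tori without area bounds found by Colding and Minicozzi \cite{CM}. If $b_1(N)=0$ then every $H$-hypersurface separates. Together with \cite{BST}, we can therefore say exactly when the separation hypothesis may be removed.

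\begin{corollary}
Let $N$ be a closed oriented three-manifold. The following are equivalent.
\begin{enumerate}
\item For every metric on $N$ and every $H>0$, the $H$-surfaces of bounded index have bounded area.
\item $b_1(N)=0$.
\end{enumerate}
\end{corollary}

\begin{remark}
Some upper bound on $H$ is needed in all of these existence results. If $H^2>-(n-1)\min\Ric_N$, then the usual Frankel argument shows that every $H$-hypersurface separates. We do not determine the optimal range of $H$.
\end{remark}

The proof of Theorem \ref{thm:main} is based on the extra area that a cycle must pay in order to pass through a given ball. This quantity is a version of the Peierls barrier of Aubry--Mather theory \cite{Ma}. That theory has been developed for area-minimizing hypersurfaces, for example in \cite{CL,AB,Ng}, and the relation between gaps and pinning for curvature flows in periodic media is studied in \cite{FM}. In Section \ref{sec:pin} we show that a barrier of height $\delta$ produces stable $H$-cycles for $H\vol(N)$ up to order $\delta$, whatever the area of the class. In Section \ref{sec:fib} we show that a class whose barriers are all small is fibred. The last step there is the construction of a cross-section to a flow, as in Schwartzman \cite{Sc} and Fried \cite{Fr}. Theorems \ref{thm:every} and \ref{thm:generic} are proved in Section \ref{sec:area}.

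\section{Preliminaries}\label{sec:prelim}

We describe cycles as the jump sets of integer-valued functions; see \cite{AFP} for the facts about $BV$ functions that we use. Let $\wt N$ be the universal cover of $N$, and regard $a\in H^1(N;\Z)$ as a homomorphism $\pi_1(N)\to\Z$. Set
\[
X_a=\{u\in BV_{\rm loc}(\wt N;\Z):\ u\circ\gamma=u+a(\gamma)\ \text{ for all }\gamma\in\pi_1(N)\}.
\]
This set is non-empty. If $u,v\in X_a$, then the measure $Du$ and the function $u-v$ descend to $N$. We write
\[
\M(u)=|Du|(N),\qquad m(a)=\inf_{X_a}\M .
\]
The infimum is attained, by $BV$ compactness and because we may add integers to $u$.

We identify a small ball $B\subset N$ with one of its lifts. A change of $u$ inside $B$ is always extended equivariantly. We write $|E|$ for volume and $P(E;B)$ for perimeter in $B$, and we put $E_j(u)=\{u\ge j\}$. The coarea formula reads $|Du|=\sum_j|D\one_{E_j(u)}|$.

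An $H$-cycle in the class $a$ is the same thing as a function $u\in X_a$, up to an additive constant, that is locally constant off a smooth closed hypersurface of mean curvature $H$ and increases across it in the direction of the mean curvature vector. The relevant functional is
\[
\F(u)=\M(u)-H\int_N(u-u_0),
\]
where $u_0\in X_a$ is fixed. Changing $u_0$ changes $\F$ by a constant.

\begin{lemma}\label{lem:lattice}
Let $u,v\in X_a$, and let $u\vee v$ and $u\wedge v$ be their maximum and minimum.
\begin{itemize}
\item[(a)] $m(a+b)\le m(a)+m(b)$, and $m(ka)=|k|\,m(a)$ for $k\in\Z$.
\item[(b)] $\M(u\vee v)+\M(u\wedge v)\le \M(u)+\M(v)$.
\item[(c)] If $A=\{u>v\}\subset N$, then $\M(u-\one_A)+\M(v+\one_A)\le\M(u)+\M(v)$.
\item[(d)] Suppose that $F$ differs from $E=E_j(u)$ only in a compact subset of a ball $B$. Let $u'$ be obtained by replacing $u$ with $u-\one_E+\one_F$ in $B$. Then $\M(u')\le\M(u)-P(E;B)+P(F;B)$.
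\end{itemize}
\end{lemma}

\begin{proof}
We have $X_a+X_b\subset X_{a+b}$ and $X_{-a}=-X_a$. If $k\ge1$ and $w\in X_{ka}$, then the functions $\lfloor (w+i)/k\rfloor$, $0\le i<k$, lie in $X_a$. Each set $E_j(w)$ is a superlevel set of exactly one of them, so their masses add up to $\M(w)$. This proves (a). Part (b) is standard. Part (d) holds because $|D(u-\one_E)|=|Du|-|D\one_E|$, by the coarea formula.

In (c), all the derivatives are concentrated on the union of the jump sets of $u$ and $v$, so it suffices to compare the jumps $[u]$ and $[v]$ at $\h^{n-1}$-almost every point. There is nothing to prove where $\one_A$ does not jump. Elsewhere, choose the normal so that $A$ lies on the positive side. Then $[u]\ge[v]+1$, so either $[u]\ge1$ or $[v]\le-1$. In both cases $|[u]-1|+|[v]+1|\le|[u]|+|[v]|$.
\end{proof}

Inequality (c) is a form of the translation submodularity used in discrete convex analysis \cite{Mu}.

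A constant will be called \emph{uniform} if it depends only on $n$ and $\kappa$. We fix a small uniform radius $r_0$, such that balls of radius at most $r_0$ are embedded and satisfy the isoperimetric and relative isoperimetric inequalities with uniform constants. A set $E$ is \emph{almost minimizing} in a ball $B$ if
\[
P(E;B)\le P(F;B)+|E\triangle F|\qquad\text{whenever } E\triangle F\Subset B .
\]
We write $\partial E$ for the support of $D\one_E$ and $\nu$ for the inner unit normal. We quote the following regularity theory.

\begin{lemma}\label{lem:reg}
There is a uniform $c_0>0$ such that $|B_s(x)|\ge c_0s^n$ for $s\le r_0$ and the following hold.
\begin{itemize}
\item[(i)] Let $s_1\le r_0$. Suppose that, for almost every $s<s_1$,
\[
|E\cap B_s(x)|>0\quad\text{and}\quad P(E;B_s(x))\le\h^{n-1}(E\cap\partial B_s(x))+|E\cap B_s(x)|.
\]
Then $|E\cap B_s(x)|\ge c_0s^n$ for all $s\le s_1$. In particular, this applies to an almost minimizing set and to its complement at any $x\in\partial E$.
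\item[(ii)] Let $E$ be almost minimizing in $B_\ell(z)$, where $\ell\le r_0$ and $z\in\partial E$. Then $\partial E$ is a $C^{1,\alpha}$ hypersurface in this ball. For each $\eta>0$ there is $s=s(n,\kappa,\ell,\eta)>0$ with the following property. In normal coordinates at $z$ with $\partial_n=\nu(z)$, the set $E\cap B_s(z)$ is the region above the graph of a function $f$ with $f(0)=0$ and $|\nabla f|\le\eta$.
\end{itemize}
\end{lemma}

Part (i) is the usual density estimate. Part (ii) follows from $\ve$-regularity for almost minimal boundaries, together with the fact that entire minimizing boundaries in $\R^n$ are hyperplanes for $n\le7$; see \cite{Ta} and \cite[Part III]{Mag}. The constants are uniform because the metric is uniformly Lipschitz in harmonic coordinates on balls of uniform size \cite{JK}.

\begin{lemma}\label{lem:cycle}
Let $a\ne0$, $0<H\le1$, $\ell\le r_0$ and $u\in X_a$. Suppose that $\F(u)\le\F(u')$ for every $u'$ as in Lemma \ref{lem:lattice}(d) for which $B$ has radius $\ell$ and meets $\partial E_j(u)$. Then $u$ is an $H$-cycle, and its second fundamental form is bounded by a constant depending only on $\ell$ and the Riemannian manifold $N$.

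If in addition $\F$ does not decrease under small isotopies of the jump set of $u$, then this cycle is strongly stable.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:lattice}(d), each $E_j(u)$ minimizes $P(\,\cdot\,;B)-H|\cdot\cap\, B|$ in these balls. Lemma \ref{lem:reg} and Schauder theory show that $\partial E_j(u)$ is smooth, has mean curvature vector $H\nu$, and satisfies the curvature bound. Since $|Du|$ is locally finite, the density estimate shows that the family $\{\partial E_j(u)\}_j$ is locally finite.

The sets $E_j(u)$ are nested. Hence, where two of their boundaries meet, they lie on one side of each other and have the same inner normal. By the strong maximum principle, any two boundary components are disjoint or equal. Their projections to $N$ therefore form an $H$-cycle $\sum m_iM_i$. Finally, the second variation of $\F$ under a deformation of $M_i$ alone is $m_i$ times the Jacobi quadratic form of $M_i$.
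\end{proof}

\begin{definition}\label{def:barrier}
Set $\theta=8^{-n}c_0$. A function $v\in X_a$ \emph{crosses} the ball $B=B_r(p)$, $r\le r_0$, if
\[
|\{v\ne j\}\cap B|\ge\theta r^n\qquad\text{for every } j\in\Z .
\]
The \emph{barrier} of the class $a$ at $B$ is
\[
\beta(a,B)=\inf\{\M(v)-m(a):\ v\in X_a\text{ crosses }B\}.
\]
\end{definition}

Note that $\beta(-a,B)=\beta(a,B)$.

\section{Pinning and existence}\label{sec:pin}

We first show that a positive barrier at one ball holds a whole cycle in place against a small pressure $H$.

\begin{proposition}\label{prop:pin}
Let $a\ne0$ and $B=B_r(p)$ with $r\le r_0$, and suppose that $\beta(a,B)>\delta>0$. There is $c=c(n,\kappa,r)>0$ such that, if
\[
0<H\le\min\{\delta,c\}/\vol(N),
\]
then $a$ contains a strongly stable $H$-cycle. Its second fundamental form is bounded by a constant depending only on $r$ and the Riemannian manifold $N$.
\end{proposition}

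\begin{proof}
Since $\vol(N)\ge c_0r_0^n$, we may take $c$ so small that $H\le1$. Let $u_0$ minimize $\M$ in $X_a$. By Lemma \ref{lem:lattice}(d) its superlevel sets are almost minimizing. If one of their boundaries met $B_{r/2}(p)$, then $u_0$ would cross $B$ by Lemma \ref{lem:reg}(i), contrary to $\beta(a,B)>0$. So we may assume that $u_0=0$ on $B_{r/2}(p)$. Put $B'=B_{r/4}(p)$.

\begin{claim}\label{cl:poincare}
There is $C=C(n,\kappa,r)$ such that $\int_N|w|\le C\vol(N)\,|Dw|(N)$ for every $w\in BV(N)$ that vanishes on $B'$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:poincare}]
By the coarea formula it suffices to treat $w=\one_E$. The continuous function $x\mapsto|E\cap B_{r/4}(x)|/|B_{r/4}(x)|$ vanishes at $p$. If it takes the value $1/2$, then the relative isoperimetric inequality gives $P(E;N)\ge1/C$, and we use $|E|\le\vol(N)$. Otherwise it is less than $1/2$ everywhere, because $N$ is connected. In that case $|E\cap B_{r/4}(x)|\le C\,P(E;B_{r/4}(x))$ for every $x$, and integrating in $x$ gives $|E|\le C\,P(E;N)$, with a new constant $C$.
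\end{proof}

Choose $c\le1/(2C)$. Call $u\in X_a$ \emph{admissible} if $u=u_0$ on $B'$. For such $u$, the claim gives
\[
\F(u)\ge\tfrac12|D(u-u_0)|(N)-\M(u_0).
\]
Hence $\F$ has an admissible minimizer $u$. Since $\M(u\wedge u_0)\ge\M(u_0)$, Lemma \ref{lem:lattice}(b) gives $\M(u\vee u_0)\le\M(u)$, and so $\F(u\vee u_0)\le\F(u)$. We may therefore assume that $u\ge u_0$.

Let $A=\{u>u_0\}\subset N\setminus B'$. The function $u-\one_A$ is admissible, so $\M(u)-\M(u-\one_A)\le H|A|$. Lemma \ref{lem:lattice}(c) now gives
\begin{equation}\label{eq:one}
\M(u_0+\one_A)\le\M(u_0)+H|A|\le m(a)+\delta .
\end{equation}
The point of \eqref{eq:one} is that its error term does not involve the area of $u$ or the size of $u-u_0$. It shows that $u_0+\one_A$ does not cross $B$.

\begin{claim}\label{cl:free}
We have $u=0$ on $B_{3r/8}(p)$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:free}]
If not, there is $x\in B_{3r/8}(p)$ with $|A\cap B_s(x)|>0$ for all $s>0$. For $s\le r/8$, the ball $B_s(x)$ lies in $B_{r/2}(p)$, where $A=E_1(u)$. The function $u-\one_{A\cap B_s(x)}$ is admissible. Comparing it with $u$ gives, for almost every such $s$,
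\[
P(A;B_s(x))\le\h^{n-1}(A\cap\partial B_s(x))+H|A\cap B_s(x)|.
\]
By Lemma \ref{lem:reg}(i), $|A\cap B_{r/8}(x)|\ge\theta r^n$. Thus $u_0+\one_A$ equals $1$ on a subset of $B$ of volume at least $\theta r^n$. It equals $0$ on $B'$, which also has volume at least $\theta r^n$. So it crosses $B$, a contradiction.
\end{proof}

By Claim \ref{cl:free}, a ball of radius $r/16$ that meets the jump set of $u$ is disjoint from $B'$. Variations in such balls are admissible, and so are small isotopies of the jump set. The proposition follows from Lemma \ref{lem:cycle}.
\end{proof}

The barrier $\beta$ is not continuous in the metric uniformly over all classes. To obtain open conditions in Section \ref{sec:area}, we will use the following version of the method of sub- and supersolutions. Call $u\in X_a$ \emph{smooth} if it is locally constant off a smooth closed hypersurface, across which it jumps. We then write $\mathsf{H}(u)$ for the mean curvature of this hypersurface with respect to the normal along which $u$ increases.

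\begin{proposition}\label{prop:barriers}
Let $a\neq0$ and $0<H\le1$, and let $u_-,u_+\in X_a$ be smooth with $\mathsf H(u_-)<H<\mathsf H(u_+)$. Suppose that $u_-(x)\le u_+(y)$ whenever $x$ and $y$ are sufficiently close. Then there is a strongly stable $H$-cycle $u\in X_a$ with $u_-\le u\le u_+$.
\end{proposition}

\begin{proof}
For small $t>0$ put $v_+(x)=\inf_{B_t(x)}u_+$ and $v_-(x)=\sup_{B_t(x)}u_-$. Then $u_-\le v_-\le v_+\le u_+$. The function $v_+$ is obtained from $u_+$ by moving its jump set a distance $t$ along the normal, through a union $U_+$ of disjoint collars. Let $\xi$ be the unit normal field of the parallel hypersurfaces in $\overline{U}_+$, pointing in the direction of increase. Extend it smoothly to $N$ with $|\xi|\le1$. If $t$ is small, then $\dvg\xi<-H$ in $U_+$.

Let $u$ minimize $\F$ among the functions in $X_a$ with $u_-\le u\le u_+$. The function $w=(u-v_+)^+$ vanishes outside $U_+$. If $w\not\equiv0$, then
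\[
\M(u\vee v_+)\ge\int_N\xi\cdot D(v_++w)=\M(v_+)-\int_Nw\dvg\xi>\M(v_+)+H\int_Nw .
\]
By Lemma \ref{lem:lattice}(b) we get $\M(u\wedge v_+)<\M(u)-H\int w$. This says that $\F(u\wedge v_+)<\F(u)$, which is impossible. So $u\le v_+$.

In the collars swept out between $u_-$ and $v_-$, the corresponding field has divergence greater than $-H$. If $w=(v_--u)^+\not\equiv0$, the same computation gives $\M(u\wedge v_-)>\M(v_-)-H\int w$, and hence $\F(u\vee v_-)<\F(u)$. So $u\ge v_-$.

It follows that $u_-(x)\le u(y)\le u_+(x)$ whenever $d(x,y)<t$. In particular, small isotopies preserve the constraints. So does any change of $u$ in a ball $B$ of radius less than $t/2$ whose values stay between $\inf_Bu$ and $\sup_Bu$. The competitors in Lemma \ref{lem:cycle} are of this kind, and that lemma completes the proof.
\end{proof}

\section{The fibration analysis}\label{sec:fib}

In this section we show that non-fibred classes have a barrier of uniform height.

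\begin{theorem}\label{thm:gap}
There are uniform constants $r,\delta>0$ such that, if $a\in H^1(N;\Z)$ is not fibred, then $\beta(a,B_r(p))>\delta$ for some $p\in N$.
\end{theorem}

\begin{proof}
Call $v\in X_a$ \emph{$\delta$-good} if $\M(v)\le m(a)+\delta$ and each $E_j(v)$ is almost minimizing in all balls of radius $r_0$. We call the hypersurfaces $\partial E_j(v)\subset\wt N$ the \emph{sheets} of $v$. By Lemma \ref{lem:reg} they are of class $C^1$ and form a locally finite family. Different sheets may touch.

\begin{claim}\label{cl:good}
If $\beta(a,B_r(p))\le\delta$ and $2\delta<\theta r^n$, then there is a $2\delta$-good $v\in X_a$ with a sheet that meets $B_r(p)$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:good}]
Take $v_0\in X_a$ that crosses $B_r(p)$ and has $\M(v_0)\le m(a)+2\delta$. Let $v$ minimize $\M(v)+\int_N|v-v_0|$ in $X_a$. By Lemma \ref{lem:lattice}(d), the superlevel sets of $v$ are almost minimizing. Moreover,
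\[
\M(v)+\int_N|v-v_0|\le\M(v_0)\le m(a)+2\delta .
\]
So $v$ is $2\delta$-good, and $|\{v\ne v_0\}|\le2\delta<\theta r^n$. As $v_0$ crosses $B_r(p)$, the function $v$ cannot be constant there.
\end{proof}

For nearby points $x,y$, let $\tau_{xy}$ be parallel transport along the shortest geodesic from $x$ to $y$. The next claim says that nearby sheets of good functions are almost parallel and have the same orientation.

\begin{claim}\label{cl:align}
For each $\eta>0$ there are $\rho,\delta_1>0$, depending only on $n,\kappa$ and $\eta$, with the following property. Let $v,v'\in X_a$ be $\delta_1$-good. Let $z\in\partial E_j(v)$ and $z'\in\partial E_{j'}(v')$, with inner normals $\nu$ and $\nu'$. If $d(z,z')\le\rho$, then $|\tau_{z'z}\nu'-\nu|\le\eta$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:align}]
Write $E=E_j(v)$ and $E'=E_{j'}(v')$. Suppose that an integer-valued $BV$ function $q$ agrees with $\one_E+\one_{E'}$ outside a compact subset of a small ball $B$. Replacing $v+v'$ by $(v-\one_E)+(v'-\one_{E'})+q$ in $B$ gives an element of $X_{2a}$. Its mass is at least $m(2a)=2m(a)$. By the coarea formula we conclude that
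\begin{equation}\label{eq:pair}
P(E;B)+P(E';B)\le|Dq|(B)+2\delta_1 .
\end{equation}

Now suppose that the claim fails along a sequence of manifolds, classes and functions, with $\rho=\rho_k\to0$ and $\delta_1=\delta_k\to0$. Choose $s_k\to0$ with $\rho_k/s_k\to0$ and $\delta_k/s_k^{n-1}\to0$. Rescale by $1/s_k$ in normal coordinates at $z_k$. The metrics converge to the Euclidean metric. By Lemma \ref{lem:reg}(ii), a subsequence of the sets $E_k$ and $E'_k$ converges in $C^1$ to half-spaces
\[
\Pi=\{x\cdot e>0\}\quad\text{and}\quad\Pi'=\{x\cdot e'>0\},\qquad\text{where }|e-e'|\ge\eta .
\]
Put $h=\one_\Pi+\one_{\Pi'}$ and $h_k=\one_{E_k}+\one_{E'_k}$. Passing to a further subsequence, choose $t\in(1/2,1)$ with $\int_{\partial B_t}|h_k-h|\to0$.

Let $w$ be any integer-valued $BV$ function that equals $h$ outside $B_{1/2}$. Apply the rescaled form of \eqref{eq:pair} in $B_1$, with $q=w$ in $B_t$ and $q=h_k$ outside $B_t$. In the limit we obtain
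\begin{equation}\label{eq:limit}
P(\Pi;B_t)+P(\Pi';B_t)\le|Dw|(B_t).
\end{equation}
If $e'=-e$, then $h\equiv1$, and \eqref{eq:limit} fails for $w=h$. Otherwise $\Pi\cap\Pi'$ is a wedge with angle in $(0,\pi)$, and the left side of \eqref{eq:limit} equals $P(\Pi\cap\Pi';B_t)+P(\Pi\cup\Pi';B_t)$. Take $w=\one_G+\one_{\Pi\cup\Pi'}$, where $G$ is any perturbation of the wedge inside $B_{1/2}$. Then \eqref{eq:limit} says that the wedge minimizes perimeter in $B_{1/2}$. This is false, since its boundary is not stationary along the edge.
\end{proof}

We now fix the constants. Let $\eta=1/100$, and take $\rho$ and $\delta_1$ from Claim \ref{cl:align}. Decrease $\rho$, keeping it uniform, so that:
\begin{itemize}
\item Lemma \ref{lem:reg}(ii) holds with $\ell=r_0$ and $s=\rho$;
\item the holonomy around any geodesic triangle with sides at most $\rho$ is within $\eta$ of the identity;
\item in normal coordinates on any $B_\rho(z)$, we have $|dx_n(Y)-\langle Y,\tau_{zy}\partial_n\rangle|\le\eta$ for all $y\in B_\rho(z)$ and $Y\in T_yN$ with $|Y|\le1$.
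\end{itemize}
Put $r=\rho/100$, and choose a uniform $\delta>0$ with $2\delta\le\delta_1$ and $2\delta<\theta r^n$. We assume that $\beta(a,B_r(p))\le\delta$ for every $p$, and we show that $a$ is fibred.

Cover $N$ by balls $B_r(p_1),\dots,B_r(p_K)$. By Claim \ref{cl:good} there are $\delta_1$-good functions $v_1,\dots,v_K\in X_a$, and points $z_i\in B_r(p_i)$ on sheets of $v_i$ with inner normals $\nu_i$. From now on a sheet means a sheet of one of the $v_i$. Let $\{\chi_i\}$ be a partition of unity subordinate to the cover. Define a smooth vector field on $N$ by
\[
Y(y)=\sum_i\chi_i(y)\,\tau_{z_iy}\nu_i .
\]
Then $|Y|\le1$. We lift $Y$ to $\wt N$ and denote its flow by $\Phi_t$.

\begin{claim}\label{cl:flow}
The field $Y$ is positively transverse to every sheet. For every $y\in\wt N$, the orbit segment $\{\Phi_t(y):|t|\le4r\}$ meets a sheet.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:flow}]
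Let $z$ be a point of a sheet, with inner normal $\nu$, and let $y\in B_{\rho/2}(z)$. If $\chi_i(y)\ne0$, then $d(z_i,z)\le\rho$ for the appropriate lift of $z_i$. Claim \ref{cl:align} and the bound on holonomy give $|\tau_{z_iy}\nu_i-\tau_{zy}\nu|\le2\eta$. Therefore
\begin{equation}\label{eq:Y}
|Y(y)-\tau_{zy}\nu|\le2\eta\qquad\text{on }B_{\rho/2}(z).
\end{equation}
Taking $y=z$ proves transversality.

Any $y$ lies within distance $2r$ of a lift $z$ of some $z_i$. Use normal coordinates at $z$ with $\partial_n=\nu_i$. The orbit segment stays in $B_{6r}(z)$, where $dx_n(Y)\ge1-3\eta$ by \eqref{eq:Y}. Hence $x_n(\Phi_{4r}(y))>r$ and $x_n(\Phi_{-4r}(y))<-r$. In $B_{6r}(z)$, the sheet through $z$ is a graph of height at most $6\eta r<r$. So the segment meets it.
\end{proof}

Let $w=v_1+\dots+v_K\in X_{Ka}$. Choose a smooth function $\chi\ge0$ that is supported in $(-5r,5r)$, is positive on $[-4r,4r]$, and has integral $1$. Define
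\[
W(y)=\int_\R\chi(t)\,w(\Phi_t(y))\,dt .
\]
Then $W\circ\gamma=W+Ka(\gamma)$ for $\gamma\in\pi_1(N)$. By transversality, $w$ is a step function along each orbit, and it increases by $1$ for each sheet that is crossed. Near a given point, the finitely many relevant crossing times $t_l(y)$ are $C^1$ functions of $y$, and they satisfy $Yt_l=-1$. Locally we therefore have
\[
W(y)=\text{const}+\sum_l\int_{t_l(y)}^\infty\chi(t)\,dt,\qquad YW(y)=\sum_l\chi(t_l(y)).
\]
The last sum is positive by Claim \ref{cl:flow}. Thus $W/K$ descends to a $C^1$ submersion $N\to\R/\Z$ that induces $a$. A smooth $C^1$-close approximation is still a submersion, and is a fibration because $N$ is closed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The existence statement follows from Theorem \ref{thm:gap} and Proposition \ref{prop:pin}, with $\ve=\min\{\delta,c\}$.

For the converse, let $a$ be induced by a fibration, and let $\varphi:\wt N\to\R$ be its lift. By Sullivan \cite{Su}, there is a metric for which all the fibres are minimal. Suppose that $u\in X_a$ is an $H$-cycle for this metric. The function $\varphi-u$ descends to $N$ and has no critical point off the jump set $M$ of $u$. So its supremum is attained as a one-sided limit at some $x\in M$. This limit is taken from the side on which $u$ is smaller. Near $x$, that side lies in $\{\varphi\le\varphi(x)\}$. Comparing $M$ with the minimal fibre through $x$ gives $\mathsf H(u)\le0$ at $x$, which contradicts $H>0$.
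\end{proof}

\section{Unbounded area}\label{sec:area}

An $H$-cycle of large mass could consist of many copies of a few small hypersurfaces. We now give topological conditions that exclude this.

Call a subspace of $H^1(N;\Q)$ \emph{free} if it is the pull-back of the first cohomology of a free quotient of $\pi_1(N)$. A free subspace has dimension at most $c(N)$, and the cup product vanishes on it.

\begin{lemma}\label{lem:free}
Fix $H>0$. Suppose that the classes of strongly stable $H$-cycles are not contained in any finite union of free subspaces. Then strongly stable $H$-hypersurfaces occur in infinitely many classes, and their areas are unbounded.
\end{lemma}

\begin{proof}
Let $M_1,\dots,M_l$ be the components of an $H$-cycle, and let $G$ be the dual graph. It has a vertex for each component of $N\setminus\bigcup M_i$ and an edge for each $M_i$. The natural map $N\to G$ is surjective on fundamental groups. The classes $[M_i]$ are the pull-backs of the edge cochains, which span $H^1(G;\Q)$. So they span a free subspace. If only finitely many classes $[M]$ occurred, then only finitely many such spans would occur, contrary to the hypothesis.

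Finally, the integral over $M$ of a fixed closed $(n-1)$-form is bounded by a multiple of the area of $M$. So hypersurfaces of bounded area lie in finitely many integral classes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:every}]
By Theorem \ref{thm:main} and Lemma \ref{lem:free}, it is enough to show that the non-fibred integral classes do not lie in a finite union of free subspaces.

In the second case every class is non-fibred and every free subspace is proper. A lattice is not contained in a finite union of proper subspaces, so we are done. The same argument settles the first case when $N$ does not fibre, because a non-zero cup product forces every free subspace to be proper.

Suppose then that $n=3$ and that $N$ fibres. By Poincar\'e duality, the alternating form $\mu(x,y,z)=\langle x\cup y\cup z,[N]\rangle$ on $H^1(N;\Q)$ is non-zero. Hence $b_1(N)\ge3$. This excludes $S^2\times S^1$ and all torus bundles other than the torus, so the fibre has negative Euler characteristic.

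By Thurston's theorem \cite[Theorem 5]{Th}, the fibred classes are then the integral points in the open cones over certain top-dimensional faces of a rational polyhedron, the unit ball of the Thurston norm. These cones are pairwise disjoint. Take a codimension one face of the boundary of one of them. It spans a rational hyperplane $V$, it contains an open cone in $V$, and none of its points is fibred.

If the integral points of this face lay in finitely many free subspaces, then one of those subspaces would contain $V$. So $\mu$ would vanish whenever two of its arguments lie in $V$. Every three-dimensional subspace meets $V$ in dimension at least two, and so $\mu=0$. This is a contradiction.
\end{proof}

\subsection{Generic metrics}

For the torus all non-zero classes are fibred, and Theorem \ref{thm:gap} gives no information. We instead create a barrier by perturbing the metric.

We will use the following fact. If $g'$ is $C^1$-close to $g$, then the mean curvatures of a hypersurface with respect to $g$ and $g'$ differ by at most
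\begin{equation}\label{eq:pert}
C\,(1+|\mathrm{II}|)\,\|g'-g\|_{C^1},
\end{equation}
where $\mathrm{II}$ is its second fundamental form with respect to $g$.

\begin{proof}[Proof of Theorem \ref{thm:generic}(1)]
Choose integral classes $a,b$ with $a\cup b\ne0$ in rational cohomology, and put $a_k=ka+b$. No free subspace contains two of the classes $a_k$. Let $g$ be any metric.

\begin{claim}\label{cl:dense}
There is a metric $g_2$, arbitrarily close to $g$ in $C^\infty$, with a ball $B$ and a number $\delta>0$ such that $\beta_{g_2}(a_k,B)>\delta$ for infinitely many $k\geq1$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:dense}]
Let $u^a$ minimize $\M_g$ in $X_a$. Its jump set is a closed hypersurface, so it misses some ball $B_1$. Let $\psi_1$ be smooth, positive in $B_1$ and zero outside $B_1$. For small $\sigma>0$ put $g_1=(1+\sigma\psi_1)^{2/(n-1)}g$. Then
\[
\M_{g_1}(v)=\M_g(v)+\sigma\int\psi_1\,d|Dv|_g .
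\]
Let $u_k$ minimize $\M_{g_1}$ in $X_{a_k}$. We have $m_{g_1}(a)=m_g(a)$, so Lemma \ref{lem:lattice}(a) gives
\[
\M_{g_1}(u_k)\le k\,m_g(a)+m_{g_1}(b),\qquad \M_g(u_k)\ge k\,m_g(a)-m_g(b).
\]
Subtracting, we find that $|Du_k|(B_1')\le C$ for a fixed ball $B'_1\Subset B_1$, with $C$ independent of $k$.

By Lemma \ref{lem:reg}(i) and the relative isoperimetric inequality, $|Du_k|(B_s(x))\ge cs^{n-1}$ whenever the jump set of $u_k$ meets $B_{s/2}(x)$. For small $s$, the ball $B_1'$ contains more than $C/(cs^{n-1})$ disjoint balls of radius $s$. By the pigeonhole principle, there is a ball $B_2$ that misses the jump set of $u_k$ for infinitely many $k$. We restrict attention to those $k$.

Let $\psi_2$ be smooth, positive in $B_2$ and zero outside $B_2$. Put $g_2=(1+\sigma\psi_2)^{2/(n-1)}g_1$. Since $\M_{g_2}(u_k)=\M_{g_1}(u_k)$, we have $m_{g_2}(a_k)=m_{g_1}(a_k)$. Therefore
\[
\M_{g_2}(v)-m_{g_2}(a_k)\ge\sigma\int\psi_2\,d|Dv|_{g_1}\qquad\text{for all }v\in X_{a_k}.
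\]
Take a small $g_2$-ball $B\Subset B_2$. If $v$ crosses $B$, then the relative isoperimetric inequality bounds $|Dv|(B)$ from below by a positive constant independent of $v$ and $k$. This proves the claim.
\end{proof}

By Proposition \ref{prop:pin}, there is $H_1\in(0,1]$ such that, for these $k$, both $a_k$ and $-a_k$ contain $H_1$-cycles for $g_2$. Their second fundamental forms are bounded independently of $k$. Changing the sign of the second cycle, we obtain smooth functions $u^k_\pm\in X_{a_k}$ with $\mathsf H(u_\pm^k)=\pm H_1$.

By \eqref{eq:pert} there is a $C^1$-neighbourhood of $g_2$, independent of $k$, in which $\mathsf H(u^k_+)>H_1/2$ and $\mathsf H(u_-^k)<0$. Add a large integer to $u^k_+$ and apply Proposition \ref{prop:barriers}. For every metric in this neighbourhood and every $0<H\le H_1/2$, we obtain strongly stable $H$-cycles in infinitely many of the classes $a_k$. Lemma \ref{lem:free} gives property (U) throughout the neighbourhood. Since $g_2$ is arbitrarily close to $g$, the proof is complete.
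\end{proof}

\subsection{Spiralling hypersurfaces}

When $b_1(N)=1$, the $H$-hypersurfaces lie in at most three classes. We make the area large by winding a cycle of fixed class around a separating hypersurface.

\begin{proof}[Proof of Theorem \ref{thm:generic}(2)]
Let $a$ be a primitive class, and let $\gamma$ be an embedded loop with $a(\gamma)=1$. A tubular neighbourhood of $\gamma$ has the form $\R/\Z\times D^{n-1}$. Choose a smooth map $\varphi:N\to\R/\Z$ that induces $a$, equals the first coordinate on this neighbourhood, and has $\pm1/4$ as regular values. We also write $\varphi$ for its real-valued lift.

Inside the neighbourhood take a collar $\R/\Z\times S^{n-2}\times[-3,3]$ around $\gamma$, and let $s$ be the last coordinate. The collar separates $N$. So a function of $s$ that is constant near each of $\pm3$ extends to $N$, as a constant on each side. Let $g_0$ be a metric on $N$ that is the standard product metric on the collar.

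For $k\ge1$, take the piecewise linear function of $s$ that is $0$ for $s\le-7/4$, is $k$ for $s\ge-5/4$, and is linear in between. Round off the two corners of its graph within distance $1/8$ of them. We obtain smooth non-decreasing functions $G_k$ such that:
\begin{itemize}
\item $G_k'$ is supported in $[-2,-1]$;
\item $G_k'\ge1$ wherever $1/8\le G_k\le k-1/8$;
\item the graphs of the $G_k$ have curvature bounded independently of $k$.
\end{itemize}
Define
\[
\psi_+^k=\varphi+\tfrac14+G_k(s),\qquad\psi_-^k=\varphi-\tfrac14+G_k(s-3),\qquad u_\pm^k=\lfloor\psi^k_\pm\rfloor\in X_a .
\]
The functions $u^k_\pm$ are smooth in the sense of Section \ref{sec:pin}. Their jump sets have second fundamental forms bounded independently of $k$. Since $\psi^k_+-\psi^k_-\ge1/2$, they satisfy the ordering hypothesis of Proposition \ref{prop:barriers}.

Let $f=-\cos(2\pi\varphi)+\zeta(s)$, where $\zeta$ is constant near each of $\pm3$, with $\zeta'=-10$ on $[-2,-1]$ and $\zeta'=10$ on $[1,2]$. With respect to $g_0$,
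\[
\langle\nabla f,\nabla\psi_+^k\rangle=2\pi\sin(2\pi\varphi)|\nabla\varphi|^2-10\,G_k' .
\]
Consider a point of the jump set of $u_+^k$. There $|\nabla\varphi|$ is bounded below independently of $k$. If $G_k$ is within $1/8$ of $0$ or $k$, then $\sin(2\pi\varphi)\le-1/\sqrt2$. Otherwise $|\nabla\varphi|=1$ and $G'_k\ge1$, so the right side is at most $-3G_k'$. In both cases the unit normal $\nu=\nabla\psi_+^k/|\nabla\psi_+^k|$ satisfies $\partial_\nu f\le-c$, with $c>0$ independent of $k$. In the same way, $\partial_\nu f\ge c$ on the jump set of $u_-^k$.

In the metric $g=e^{2\Lambda f}g_0$, the mean curvature with respect to $\nu$ is
\[
e^{-\Lambda f}\big(\mathsf H_{g_0}-(n-1)\Lambda\,\partial_\nu f\big).
\]
Fix $\Lambda$ large. By \eqref{eq:pert}, there are $H_0\in(0,1]$ and a $C^1$-neighbourhood of $g$ in which $\mathsf H(u_-^k)<0$ and $\mathsf H(u_+^k)>H_0$ for all $k$. Take a metric in this neighbourhood, and let $0<H\le H_0$. Proposition \ref{prop:barriers} gives strongly stable $H$-cycles $u^k\in X_a$ with $u_-^k\le u^k\le u_+^k$.

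It remains to find a component of large area. Let $\gamma_\pm$ be circles $\R/\Z\times\{\text{point}\}$ in the collar, at $s=\pm5/2$. They are homologous, and $a(\gamma_\pm)=1$. So some component $M_k$ of $u^k$ has non-zero intersection number with both, and it meets both. We have
\[
|u^k-\varphi|\le2\ \text{ near }\gamma_-,\qquad|u^k-\varphi-k|\le2\ \text{ near }\gamma_+ .
\]
Pass to the infinite cyclic cover determined by $a$, on which $u^k$ and $\varphi$ are real-valued. Along a component $\widehat M_k$ of the preimage of $M_k$, the one-sided values of $u^k$ are constant. Non-trivial deck transformations change these values, so $\widehat M_k$ is an isometric copy of $M_k$. The two inequalities show that $\varphi$ has oscillation at least $k-4$ on $\widehat M_k$.

Since $\widehat M_k$ is connected and $\varphi$ is Lipschitz, there are at least $c(k-4)$ disjoint balls of radius $r_0$ centred on $\widehat M_k$, with $c>0$ independent of $k$. By the monotonicity formula, each of them contains a definite amount of its area. Hence the area of $M_k$ tends to infinity.
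\end{proof}

\end{document}
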